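\documentclass[aps,pre,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\ee}{{\rm e}}
\newcommand{\grad}{\vec{\nabla}}
\newcommand{\rb}{\bar{\rho}}
\newcommand{\Dr}{D^{\rm (r)}}
\newcommand{\DD}{{\cal D}}
\newcommand{\KK}{{\cal K}}

\begin{document}

\title{Exact second law in diffusion-reaction systems:
The coarse-grained reactive Lorentz gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when the thermodynamic entropy of a dilute random Lorentz gas
with isomerization reactions obeys the second law. The densities evolve under
the full Boltzmann-Lorentz equations, without any gradient expansion, from a
local equilibrium state of arbitrary profile and composition. For the reaction
$A\rightleftharpoons B$ with probability $p$ per collision, we prove that a
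spatial coarse graining making the ideal-mixture entropy non-decreasing along
all such solutions exists if and only if $p<1/2$. The finest admissible
resolution is of the order of the mean free path divided by $1-2p$. At coarser
resolutions, the classical formula for the entropy production holds with a
relative error quadratic in the Knudsen number, uniformly in time and in the
initial densities. The criterion extends to every network of isomerizations
with detailed balance. For the approximate reaction-diffusion equations with
cross diffusion, we find all the admissible coarse grainings, and we show that
the gradient-corrected entropy proposed earlier can decrease.
\end{abstract}

\maketitle

%%***************************************************************
\section{Introduction}

Nonequilibrium thermodynamics assigns to a reacting mixture an entropy that
depends only on the local densities, and asserts that diffusion and reaction
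make it grow \cite{dGM}. This assertion is not contained in the $H$-theorem,
which concerns the whole distribution of positions and velocities. It is
usually recovered in a limit of infinite separation between the microscopic and
macroscopic scales \cite{DeMaNe06}. In Lorentz gases and multibaker maps, the
classical entropy production of diffusion has been derived for long times and
small gradients \cite{DoGaGi02,GaNiDo03}. At a finite separation of scales, the
densities keep a memory of their past and their entropy may decrease, as is
known for the telegraph equation \cite{CrLl93} and for coarse-grained Markov
processes \cite{StEs19}.

Reactions add a further difficulty, because they modify the diffusion
coefficients \cite{NoPo94} and induce cross diffusion \cite{GaKl98,ClGa00}.
M\'aty\'as and Gaspard \cite{MaGa05} derived reaction-diffusion equations for a
random Lorentz gas in which a collision changes the color of the particle,
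$A\rightleftharpoons B$, with a probability $p$. They found that cross
diffusion can make the classical entropy production negative at extreme
compositions. For $p<1/2$, they added to the entropy the square-gradient terms
given by kinetic theory, and showed that the new production is non-negative if
the terms of fourth order in the gradients are neglected. This result rests on
two truncations, one in the equations of motion and one in the entropy balance.

Since then, the first kind of truncation has been removed for several kinetic
equations by constructing exact hydrodynamic manifolds \cite{GoKa14}. Following
a proposal by Slemrod \cite{Sl12}, Kogelbauer and Karlin \cite{KoKa23} obtained
an exact balance on the slow manifold of linearized Boltzmann equations, for a
quadratic entropy with wavenumber-dependent coefficients. Kogelbauer
\cite{Ko26} has constructed a hydrodynamic manifold near equilibrium for a
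nonlinear relaxation model, on which the kinetic entropy is monotonic.
Gavassino \cite{Ga26} has realized Fick's law as an exact sector of a kinetic
theory, which leads to band-limited densities in moving frames. These works
concern special families of kinetic solutions, and the entropies of
Refs.~\cite{KoKa23,Ko26} differ from the classical one. The mathematical theory
of cross diffusion \cite{Ju15} applies far from equilibrium, but it assumes
that the gradient part of the production is a non-negative quadratic form,
which is what fails here for the ideal-mixture entropy.

Our aim is to remove both truncations while keeping the classical form of the
entropy. We evaluate it on densities averaged over a length $L$, which evolve
under the full kinetic equations from any local equilibrium state. Let
$\lambda$ be the mean free path. For $p<1/2$, $L\geq18\lambda/(1-2p)$, and an
explicit averaging kernel, we prove that
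\beq
(1-\epsilon)\,\Sigma\;\leq\;\frac{dS}{dt}\;\leq\;(1+\epsilon)\,\Sigma\;,
\qquad \epsilon={\rm const}\times\frac{\lambda^2}{(1-2p)L^2}\;,
\label{intro}
\eeq
at all times. Here $\Sigma\geq0$ is the classical production due to reaction
and diffusion, with the Green-Kubo integral for the diffusion coefficient taken
up to time $t$. The constant is a pure number, independent of the initial
densities and of the size of the system. We also prove that no averaging kernel
whatsoever gives a second law if $p\geq1/2$. To our knowledge, neither a bound
of this kind nor the threshold has been obtained before. Both are established
for any number of colors.

Section~\ref{sec:model} defines the model and its coarse-grained entropy. Exact
equations for the densities are derived in Sec.~\ref{sec:equations}. In
Sec.~\ref{sec:balance}, we prove Eq.~(\ref{intro}) and its converse, and we
solve the same problem for the reaction-diffusion equations of
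Ref.~\cite{MaGa05}. Section~\ref{sec:conclusions} contains the conclusions.

%%***************************************************************
\section{The reactive Lorentz gas with $N$ colors}
\label{sec:model}

Independent point particles of velocity $\vec v=v(\cos\varphi,\sin\varphi)$
move in the plane among fixed random disks of radius $a$ and density
$n\ll a^{-2}$. The collision frequency and the mean free path are
\beq
\nu=2avn\;,\qquad\lambda=v/\nu\;.
\eeq
Each particle carries one of $N\geq2$ colors, and a collision turns the color
$j$ into $i$ with probability $P_{ij}$. Our starting point is the system of
Boltzmann-Lorentz equations \cite{BoBuSi83,MaGa05}
\beq
\partial_tf_i+\vec v\cdot\grad f_i=\nu\Big(\sum_jP_{ij}\,\KK f_j-f_i\Big)\;,
\qquad
\KK f(\varphi)=\frac14\int_{-\pi}^{+\pi}d\varphi'
\left|\sin\frac{\varphi-\varphi'}{2}\right|f(\varphi')\;,
\label{kinetic}
\eeq
whose solutions remain non-negative if they are so initially. We write
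$\langle\cdot\rangle$ for the average over $\varphi$ and
$\|h\|=\langle|h|^2\rangle^{1/2}$. The operator $\KK$ is self-adjoint, with
\beq
\KK\,\ee^{il\varphi}=\frac{\ee^{il\varphi}}{1-4l^2}\;.
\label{Kspec}
\eeq
Hence $\|\KK\|=1$, and $\KK\leq0$ on the functions of zero average.

We assume that the matrix $P$ is irreducible and satisfies detailed balance,
$P_{ij}w_j=P_{ji}w_i$, with equilibrium fractions $w_i>0$ of sum one. Its
eigenvalues are then real,
\beq
1=\theta_0>\theta_1\geq\dots\geq\theta_{N-1}\equiv\theta_*\;,
\eeq
and it has a basis of real left eigenvectors such that
\beq
\sum_ie_{\alpha i}P_{ij}=\theta_\alpha e_{\alpha j}\;,\qquad
\sum_iw_i\,e_{\alpha i}e_{\beta i}=\delta_{\alpha\beta}\;,\qquad e_{0i}=1\;.
\label{basis}
\eeq
The combinations $g_\alpha=\sum_ie_{\alpha i}f_i$ evolve independently:
\beq
\partial_tg_\alpha+\vec v\cdot\grad g_\alpha
=\nu\theta_\alpha(\KK-1)g_\alpha-\nu(1-\theta_\alpha)g_\alpha\;.
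\label{sector}
\eeq
As in Ref.~\cite{MaGa05}, we call $\alpha=0$ the diffusion sector and
$\alpha\geq1$ the reaction sectors. In that reference, there are two colors,
which are exchanged with probability $p_0$ on catalytic disks of density $n_r$.
This corresponds to
\beq
P_{AB}=P_{BA}=p\equiv\frac{p_0n_r}{n}\;,\qquad w_A=w_B=\frac12\;,\qquad
\theta_*=1-2p\;,
\label{two}
\eeq
with the rate constant $\kappa=\nu p$.

The distributions are periodic in space, with a square cell $\Omega$ of
arbitrary size and orientation. Unless stated otherwise, the gas starts in
local equilibrium,
\beq
f_i(\vec r,\varphi,0)=\frac{1}{2\pi}\,\rho_i(\vec r,0)\;,
\label{initial}
\eeq
where $\rho_i=\int f_i\,d\varphi$. The initial densities are any non-negative
integrable functions, not all zero. They may be discontinuous, and some colors
may be absent.

\subsection{Coarse-grained entropy}

A coarse graining is a convolution
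\beq
\rb_i=G*\rho_i
\eeq
with a probability measure $G$ on the plane, called the kernel. The choice
$G=\delta$ leaves the densities unchanged. With $k_{\rm B}=1$ and a reference
density $\rho^0$, the entropy of the ideal mixture is
\beq
S=\int_\Omega s\,d\vec r\;,\qquad s=\sum_i\rb_i\ln\frac{w_i\rho^0}{\rb_i}\;.
\label{entropy}
\eeq
By strict concavity, the uniform state of composition $w_i$ is the only maximum
of $S$ at a given total number of particles. We say that $G$ is {\em
admissible} if $S$ is non-decreasing for $t\geq0$, for every cell $\Omega$ and
every initial state (\ref{initial}).

Some condition on the initial velocities is unavoidable. For instance, the
state $f_i=w_i(2+\cos qx-\sin qx\cos\varphi)$ is in chemical equilibrium and
its currents point up the density gradient. Its entropy therefore starts by
decreasing for every kernel which retains this Fourier mode.

%%***************************************************************
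\section{Derivation of exact macroscopic equations}
\label{sec:equations}

Let $\xi_\alpha=\sum_ie_{\alpha i}\rb_i$ be the coarse-grained density of the
sector $\alpha$. We take its Fourier component $\hat\xi_\alpha$ of wavevector
$\vec q$ and measure $\varphi$ from the direction of $\vec q$. Equations
(\ref{sector}) and (\ref{initial}) give
\beq
\hat\xi_\alpha(\vec q,t)=\ee^{-\nu(1-\theta_\alpha)t}\,F(t;q,\theta_\alpha)\,
\hat\xi_\alpha(\vec q,0)\;,
\label{mode}
\eeq
where $F(t;q,\theta)=\langle h\rangle$ and
\beq
\partial_th=-iqv\cos\varphi\;h+\nu\theta(\KK-1)h\;,\qquad h(\varphi,0)=1\;.
\label{h}
\eeq
The operator in Eq.~(\ref{h}) is bounded, so that $F$ is an entire function of
$t$, $q$, and $\theta$. The shift $\varphi\to\varphi+\pi$ shows that $F$ is
even in $q$, and real for real arguments. Everything below depends on whether
$F$ vanishes at some time, and this is decided by the sign of $\theta$.

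\subsection{The case $\theta>0$}
\label{sec:positive}

In order to use Cauchy's estimates, we let $q$ and $\theta$ be complex, with
\beq
\vartheta\equiv{\rm Re}\,\theta>0\;,\qquad |q|\lambda\leq\vartheta/3\;.
\label{domain}
\eeq
As long as $F\neq0$, the function $\chi=h/F-1$ has zero average and
Eq.~(\ref{h}) is equivalent to
\begin{eqnarray}
\partial_tF&=&-iqv\,\langle\chi\cos\varphi\rangle\,F\;,\label{Fdot}\\
\partial_t\chi&=&\nu\theta(\KK-1)\chi
-iqv\,\big(\cos\varphi-\langle\chi\cos\varphi\rangle\big)(1+\chi)\;,
\label{riccati}
\end{eqnarray}
with $\chi=0$ at $t=0$. We multiply Eq.~(\ref{riccati}) by $\chi^*$, average,
and use $\langle\chi^*\KK\chi\rangle\leq0$ and $\langle\chi\rangle=0$:
\beq
\frac12\frac{d}{dt}\|\chi\|^2\leq-\nu\vartheta\|\chi\|^2
+|q|v\left(\|\chi\|+\|\chi\|^2+\|\chi\|^3\right)\;.
\eeq
Consider the largest time interval starting at $t=0$ on which $F\neq0$ and
$\|\chi\|\leq1$. There, the last term is at most $3|q|v\|\chi\|$, whence
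\beq
\|\chi\|\leq\frac{3|q|\lambda}{\vartheta}
\left(1-\ee^{-\nu\vartheta t}\right)<1\;,\qquad |F|\geq\ee^{-|q|vt}\;.
\label{chi}
\eeq
By continuity, this interval cannot have a finite end. Thus $F$ never vanishes
in the domain (\ref{domain}).

We may therefore define a diffusion coefficient depending on time and on
$z=q^2$,
\beq
\DD_t(z,\theta)=-\frac{\partial_tF}{zF}\;,
\eeq
as in the time-convolutionless formalism \cite{ToMo76}. It is analytic in $z$
and $\theta$, since $F$ is even in $q$ and equals one at $q=0$. Equations
(\ref{Fdot}) and (\ref{chi}) give
\beq
|\DD_t(z,\theta)|\leq\frac{8D}{\vartheta}
\left(1-\ee^{-\nu\vartheta t}\right)\;,\qquad
D\equiv\frac{3v\lambda}{8}=\frac{3v}{16an}\;.
\label{Dbound}
\eeq
To first order in $q$, the solution of Eq.~(\ref{riccati}) is
$\chi=-(3iq\lambda/4\theta)(1-\ee^{-4\nu\theta t/3})\cos\varphi$, so that
\beq
\DD_t(0,\theta)=\frac{D}{\theta}\left(1-\ee^{-4\nu\theta t/3}\right)\;,\qquad
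D(t)\equiv\DD_t(0,1)=D\left(1-\ee^{-4\nu t/3}\right)\;.
\label{D0}
\eeq

Two estimates follow, both uniform in time. First, Eq.~(\ref{Dbound}) gives
$|\DD_t(z,1)-D(t)|\leq9D(t)$ on the disk $|z|\leq1/(9\lambda^2)$. By the
Schwarz lemma,
\beq
|\DD_t(z,1)-D(t)|\leq81\,\lambda^2|z|\,D(t)
\label{est1}
\eeq
on this disk. Second, let $0<\theta\leq\theta'\leq1$ and
$|z|\leq(\theta/6\lambda)^2$. When the second argument of $\DD_t$ runs over the
complex disk of center $\theta'$ and radius $\theta'/2$, the conditions
(\ref{domain}) hold and $|\DD_t|\leq16D/\theta'$. Cauchy's estimate gives
$|\partial_{\theta'}\DD_t(z,\theta')|\leq32D/\theta'^2$, and an integration
from $\theta$ to $1$ yields
\beq
|\DD_t(z,\theta)-\DD_t(z,1)|\leq32\,D\;\frac{1-\theta}{\theta}\;.
\label{est2}
\eeq
The bound (\ref{est1}) controls the Burnett corrections of all orders. The
bound (\ref{est2}) shows that the cross diffusion, also to all orders, is at
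most proportional to the reaction rate $\nu(1-\theta)$.

Suppose now that $\theta_*>0$ and that the Fourier transform $\hat G(\vec q)$
vanishes for $q\lambda>\theta_*/3$. Differentiating Eq.~(\ref{mode}), we obtain
the exact closed equations
\begin{eqnarray}
\partial_t\rb_i&=&-\grad\cdot\vec J_i
+\nu\sum_j\left(P_{ij}\rb_j-P_{ji}\rb_i\right)\;,\label{macro}\\
\vec J_i&=&-w_i\sum_\alpha e_{\alpha i}\,
\DD_t(-\nabla^2,\theta_\alpha)\,\grad\xi_\alpha\;.\label{current}
\end{eqnarray}

For two colors, the reactive diffusion coefficient at long times and
wavelengths is $\Dr=D/(1-2p)$. This agrees with the $l=0$ branch of the
spectrum given in Ref.~\cite{MaGa05}. The reaction-diffusion equations of that
reference contain instead $\Dr=D/(1-p/2)$, because the time derivative of the
current is there set to zero, whereas the current of the reactive mode decays
at the rate $2\kappa$. Both values are covered in Sec.~\ref{sec:truncated}.

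\subsection{The case $\theta=0$ and the short wavelengths}
\label{sec:short}

From now on, $\theta$ is real and $q>0$. We write
\beq
F=\ee^{-\nu\theta t}\,\big\langle\ee^{t{\cal L}_q}1\big\rangle\;,\qquad
{\cal L}_q=-iqv\cos\varphi+\nu\theta\,\KK\;.
\eeq
For $\theta=0$, $F$ is the Bessel function ${\rm J}_0(qvt)$. For any $\theta$,
the free flight is unitary and $\|\KK\|=1$, so that the Dyson series in
$\nu\theta\KK$ gives
\beq
\left|\ee^{\nu\theta t}F-{\rm J}_0(qvt)\right|\leq\ee^{\nu|\theta|t}-1\;.
\eeq
We take $t=\pi/(qv)$. Since ${\rm J}_0(\pi)=-0.3042...$ and
$\ee^{\pi/12}-1=0.2992...$, the function $F$ is negative at this time whenever
\beq
q\lambda\geq12\,|\theta|\;.
\label{short}
\eeq

\subsection{The case $\theta<0$}
\label{sec:negative}

Here $F$ also becomes negative at long wavelengths. We restrict ${\cal L}_q$ to
the even functions of $\varphi$. By Eq.~(\ref{Kspec}), the largest eigenvalue
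of ${\cal L}_0$ is $\nu|\theta|/3$. It is simple, with eigenfunction
$\cos\varphi$, and the rest of the spectrum is not larger than
$\nu|\theta|/15$. Under a small bounded perturbation, such an eigenvalue
remains simple and isolated, and it varies continuously together with its
eigenfunction \cite{Kato}. For small $q$, the operator ${\cal L}_q$ has
therefore a simple eigenvalue $\gamma_q$ lying strictly to the right of the
rest of its spectrum. This eigenvalue is real, because ${\cal L}_q$ commutes
with the map $\psi(\varphi)\mapsto\psi(\varphi+\pi)^*$.

We normalize the eigenfunction by $\langle\psi_q\cos\varphi\rangle=1/2$, so
that $\psi_q\to\cos\varphi$ as $q\to0$. The average of the eigenvalue equation
gives $(\gamma_q-\nu\theta)\langle\psi_q\rangle=-iqv/2$. Since ${\cal L}_q$ is
symmetric for the bilinear form $\langle\psi\psi'\rangle$, the spectral
projector is $\psi\mapsto\psi_q\langle\psi_q\psi\rangle/\langle\psi_q^2\rangle$.
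Consequently,
\beq
\lim_{t\to\infty}\ee^{(\nu\theta-\gamma_q)t}F
=\frac{\langle\psi_q\rangle^2}{\langle\psi_q^2\rangle}
=-\frac{q^2v^2}{4(\gamma_q-\nu\theta)^2\langle\psi_q^2\rangle}\;.
\eeq
This limit is real and $\langle\psi_q^2\rangle\to1/2$. Hence $F$ is negative at
long times for every sufficiently small $q>0$.

%%***************************************************************
\section{The entropy balance}
\label{sec:balance}

We first construct a kernel and bound the corresponding entropy production when
$\theta_*>0$. We next show that this condition and the order of magnitude of
the resolution cannot be improved. The last two subsections deal with the
reaction-diffusion equations and the gradient entropy of Ref.~\cite{MaGa05}.
The letter $C$ stands for positive numerical constants, which may change from
line to line and depend on no parameter of the problem.

\subsection{Choice of the kernel}

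We introduce the two probability densities
\beq
H(\vec r)=\frac{1}{\pi(1+r^2)^2}\;,\qquad
W(\vec r)=\frac{{\rm J}_1(r/2)^2}{\pi r^2}\;.
\eeq
The second is the Airy diffraction pattern, whose Fourier transform vanishes
for $q\geq1$. With $H_L(\vec r)=L^{-2}H(\vec r/L)$ and likewise for $W_L$, the
kernel of resolution $L$ is
\beq
G_L=H_L*W_L\;.
\label{kernel}
\eeq
The factor $W_L$ makes each $\rb_i$ a trigonometric polynomial with wavenumbers
$q\leq1/L$. The factor $H_L$ makes it strictly positive for $t>0$, since every
color is then present by irreducibility. Moreover, we have $|\grad H|\leq2H$
and $H(\vec r-\vec y)\leq4(1+y^2)^2H(\vec r)$, and these inequalities survive
convolution with a non-negative function. If $\omega$ is one of the $\rb_i$ or
their sum $\rb=\xi_0$, it follows that
\beq
|\grad\ln\omega|\leq\frac2L\;,\qquad
\omega(\vec r-\vec y)\leq4\left(1+\frac{y^2}{L^2}\right)^2\omega(\vec r)\;.
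\label{slow}
\eeq

We shall need a weighted inequality of Bernstein type, of a kind familiar in
the theory of band-limited functions \cite{Triebel}. Let $b(z)$ be analytic,
with $|b|\leq M$, for $|z|<9/L^2$. Let $T$ be a trigonometric polynomial with
wavenumbers $q\leq1/L$. Then, at every point,
\beq
\frac{|b(-\nabla^2)T|^2+L^2|\grad b(-\nabla^2)T|^2}{\omega}
\leq C\,M^2\;H_L*\frac{|T|^2}{\omega}\;.
\label{bernstein}
\eeq

To prove it, we fix a smooth function $\zeta$ equal to one on the unit disk and
to zero outside the disk of radius two. We have $b(-\nabla^2)T=k*T$ with
$\hat k(\vec q)=b(q^2)\zeta(L\vec q)$. By Cauchy's estimates, the derivatives
of $\hat k$ with respect to $L\vec q$ are bounded by $CM$ up to the sixth
order. Integrations by parts give
\beq
|k(\vec y)|+L|\grad k(\vec y)|\leq
\frac{CM}{L^2}\left(1+\frac{y^2}{L^2}\right)^{-3}\;.
\label{decay}
\eeq
By the Cauchy-Schwarz inequality,
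\beq
|k*T(\vec r)|^2\leq\left(H_L*\frac{|T|^2}{\omega}\right)(\vec r)\;
\int d\vec y\;\frac{|k(\vec y)|^2}{H_L(\vec y)}\;\omega(\vec r-\vec y)\;.
\eeq
According to Eqs.~(\ref{slow}) and (\ref{decay}), the last integrand is at most
$CM^2\omega(\vec r)H_L(\vec y)$. The same holds with $L\grad k$ in place of
$k$, which proves Eq.~(\ref{bernstein}).

\subsection{Entropy production for $\theta_*>0$}
\label{sec:main}

We take $G=G_L$ with
\beq
L\geq18\,\lambda/\theta_*\;.
\label{Lcond}
\eeq
Equations (\ref{macro})-(\ref{current}) then hold, and the estimates
(\ref{est1})-(\ref{est2}) are valid for $|z|<9/L^2$ in all the sectors. In
terms of $u_i=\rb_i/w_i=\sum_\alpha e_{\alpha i}\xi_\alpha$, the entropy
density (\ref{entropy}) obeys for $t>0$ the balance equation
\beq
\partial_ts=-\grad\cdot\vec J_s+\sigma_s\;,\qquad
\vec J_s=\sum_i\vec J_i\ln\frac{\rho^0}{\ee\,u_i}\;,\qquad
\sigma_s=\sigma_{\rm r}-\sum_i\vec J_i\cdot\grad\ln u_i\;,
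\label{balance}
\eeq
where the contribution of the reactions is
\beq
\sigma_{\rm r}=\frac\nu2\sum_{i,j}P_{ij}w_j\,(u_i-u_j)\ln\frac{u_i}{u_j}\geq0\;.
\eeq
We compare $\sigma_s$ with the classical expression without cross diffusion,
\beq
\sigma_0=\sigma_{\rm r}+D(t)\,I\geq0\;,\qquad
I=\sum_i\frac{(\grad\rb_i)^2}{\rb_i}\;.
\label{sigma0}
\eeq
For this purpose, we split the current (\ref{current}) as
$\vec J_i=-D(t)\grad\rb_i-\vec U_i-w_i\vec V_i$, with
\begin{eqnarray}
\vec U_i&=&\left[\DD_t(-\nabla^2,1)-D(t)\right]\grad\rb_i\;,\\
\vec V_i&=&\sum_{\alpha\geq1}e_{\alpha i}\,\grad
\left[\DD_t(-\nabla^2,\theta_\alpha)-\DD_t(-\nabla^2,1)\right]\xi_\alpha\;.
\end{eqnarray}
Since $\sum_iw_i\vec V_i=0$ by Eq.~(\ref{basis}), we have exactly
\beq
\sigma_s-\sigma_0=\sum_i\vec U_i\cdot\frac{\grad\rb_i}{\rb_i}
+\sum_iw_i\,\vec V_i\cdot\grad\ln\frac{u_i}{\rb}\;.
\label{difference}
\eeq

The first sum is controlled by the diffusive part of $\sigma_0$. We apply
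Eq.~(\ref{bernstein}) to the components of $\grad\rb_i$ with $\omega=\rb_i$,
once with the function bounded in Eq.~(\ref{est1}) and once with $b=1$:
\beq
\sum_i\frac{\vec U_i^{\,2}}{\rb_i}\leq C\,\frac{\lambda^4}{L^4}\,D(t)^2\;H_L*I\;,
\qquad I\leq C\,H_L*I\;.
\eeq
The Cauchy-Schwarz inequality then gives
\beq
\left|\sum_i\vec U_i\cdot\frac{\grad\rb_i}{\rb_i}\right|
\leq C\,\frac{\lambda^2}{L^2}\,D(t)\;H_L*I\;.
\label{first}
\eeq

The second sum is due to cross diffusion, and we show that it is controlled by
the {\em reactive} part of $\sigma_0$. The distance from chemical equilibrium
is measured by
\beq
X=\frac1\rb\sum_{\alpha\geq1}\xi_\alpha^2=\frac1\rb\sum_iw_i(u_i-\rb)^2\;.
\eeq
Let $w_*=\min_iw_i$. Using $(x-y)\ln(x/y)\geq(x-y)^2/\max(x,y)$ and
$u_i\leq\rb/w_*$, we get
\beq
\sigma_{\rm r}\geq\frac{\nu w_*}{2\rb}\sum_{i,j}P_{ij}w_j(u_i-u_j)^2
=\frac{\nu w_*}{\rb}\sum_{\alpha\geq1}(1-\theta_\alpha)\,\xi_\alpha^2
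\geq\nu w_*(1-\theta_1)\,X\;.
\label{coercive}
\eeq
Equations (\ref{est2}) and (\ref{bernstein}), with $T=\xi_\alpha$ and
$\omega=\rb$, and the orthonormality (\ref{basis}) give
\beq
\frac1\rb\sum_iw_i\vec V_i^{\,2}
\leq\frac{C}{L^2}\left(D\,\frac{1-\theta_*}{\theta_*}\right)^2H_L*X\;.
\label{V}
\eeq
For the other factor, we use the identity
\beq
\rb\,\grad\ln\frac{u_i}{\rb}=\grad(u_i-\rb)-(u_i-\rb)\,\grad\ln u_i\;.
\eeq
Here $|\grad\ln u_i|\leq2/L$ by Eq.~(\ref{slow}), however small $u_i$ may be.
This is why extreme compositions do no harm. With Eq.~(\ref{bernstein}) for
$b=1$, we obtain
\beq
\rb\sum_iw_i\left(\grad\ln\frac{u_i}{\rb}\right)^2
\leq\frac2\rb\sum_{\alpha\geq1}(\grad\xi_\alpha)^2+\frac{8X}{L^2}
\leq\frac{C}{L^2}\;H_L*X\;.
\label{log}
\eeq
We combine Eqs.~(\ref{V}) and (\ref{log}) by the Cauchy-Schwarz inequality, and
use Eq.~(\ref{coercive}) with $D/\nu=3\lambda^2/8$:
\beq
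\left|\sum_iw_i\,\vec V_i\cdot\grad\ln\frac{u_i}{\rb}\right|
\leq C\,R\,\frac{\lambda^2}{\theta_*L^2}\;H_L*\sigma_{\rm r}\;,\qquad
R\equiv\frac{1-\theta_*}{w_*(1-\theta_1)}\;.
\label{second}
\eeq
The number $R>1$ depends only on the reaction network. For the model
(\ref{two}), $R=2$ whatever the value of $p$.

Inserting Eqs.~(\ref{first}) and (\ref{second}) into Eq.~(\ref{difference}), we
reach the main result. {\em There is a numerical constant $C_0$ such that, if
$\theta_*>0$ and $L\geq18\lambda/\theta_*$, every solution of
Eqs.~(\ref{kinetic}) and (\ref{initial}) satisfies, at every point and for all
$t>0$,}
\beq
|\sigma_s-\sigma_0|\leq\epsilon\;H_L*\sigma_0\;,\qquad
\epsilon=C_0\,R\,\frac{\lambda^2}{\theta_*L^2}\;.
\label{main}
\eeq
{\em In particular, with $\Sigma=\int_\Omega\sigma_0\,d\vec r$,}
\beq
(1-\epsilon)\,\Sigma\leq\frac{dS}{dt}\leq(1+\epsilon)\,\Sigma\;,
\label{global}
\eeq
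{\em and the kernel $G_L$ is admissible as soon as $\epsilon\leq1$.}

The second law also holds locally, if the entropy current is allowed an extra
term in the sense of M\"uller \cite{Mu67}. Since $H$ has a finite first moment,
we can define
\beq
\vec J_s^{\,\prime}(\vec r)=\vec J_s(\vec r)
-\epsilon\int d\vec y\;H_L(\vec y)\,\vec y
\int_0^1d\tau\;\sigma_0(\vec r-\tau\vec y)\;.
\eeq
The divergence of the added term is $\epsilon(H_L*\sigma_0-\sigma_0)$, so that
Eq.~(\ref{main}) gives
\beq
\partial_ts+\grad\cdot\vec J_s^{\,\prime}\geq(1-\epsilon)\,\sigma_0
\eeq
at every point.

The same conclusions apply to the initial states
$f_i=(\rho_i+2\vec v\cdot\vec j_i/v^2)/2\pi$, provided that $f_i\geq0$, where
the currents $\vec j_i$ obey Fick's law with the coefficient
$4D/(3+\theta_\alpha)$ in each sector. For two colors, these are the
distributions on which Ref.~\cite{MaGa05} is based. Indeed,
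Eq.~(\ref{riccati}) then starts from $\chi=-3iq\lambda\cos\varphi/(3+\theta)$,
of norm at most $|q|\lambda$. The function $F$ is still even in $q$ and
analytic in the domain (\ref{domain}). For $\vartheta\leq3/2$, which is all
that we used, Eqs.~(\ref{chi}) and (\ref{Dbound}) hold with
$1-\ee^{-\nu\vartheta t}$ replaced by $1-\ee^{-\nu\vartheta t}/2$. For
$\theta=1$, $\chi$ is stationary to first order in $q$, whence $\DD_t(0,1)=D$.
Equations (\ref{est1}), (\ref{est2}), and (\ref{main}) follow as before, with
the constant $D$ in place of $D(t)$.

\subsection{Necessity of the conditions}

Let $G$ now be an arbitrary kernel. Suppose that $\hat G(\vec q)\neq0$ for a
wavevector such that $F(t;q,\theta_*)$ takes a negative value. We choose the
initial densities
\beq
\rho_i(\vec r,0)=w_i\left(1+\eta\,e_{N-1,i}\cos\vec q\cdot\vec r\right)\;,
\eeq
with $\eta>0$ small enough for them to be positive. By Eq.~(\ref{mode}), the
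coarse-grained state is the equilibrium state exactly at the times where $F=0$.
Since $F$ starts from one and becomes negative, the entropy reaches its maximum
at a finite time and is strictly smaller at a later time. Such a kernel is not
admissible.

By Eq.~(\ref{short}), an admissible kernel must therefore satisfy
\beq
\hat G(\vec q)=0\qquad\mbox{for}\quad q\lambda\geq12\,|\theta_*|\;,\quad q\neq0\;.
\label{cutoff}
\eeq
If $\theta_*\leq0$, Secs.~\ref{sec:short} and \ref{sec:negative} require
$\hat G$ to vanish for all small $\vec q\neq0$. This is impossible because
$\hat G$ is continuous and $\hat G(0)=1$.

Together with Sec.~\ref{sec:main}, this establishes the following criterion.
{\em An admissible kernel exists if and only if all the eigenvalues of $P$ are
positive, which for the model (\ref{two}) means $p_0n_r<n/2$. In that case,
every admissible kernel suppresses all the wavenumbers above
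$12\,\theta_*/\lambda$, whereas $G_L$ is admissible if its cutoff $1/L$ is at
most $c\,\theta_*/\lambda$, with $c=\min\{1/18,(C_0R)^{-1/2}\}$.}

For two colors, the finest admissible resolution is thus of the order of
$\lambda/(1-2p)$ over the whole range $0<p<1/2$. Condition (\ref{cutoff})
excludes the bare densities, as well as their averages over a sliding box or a
Gaussian of any width.

\subsection{Entropy of the reaction-diffusion equations}
\label{sec:truncated}

We turn to the approximate equations of Ref.~\cite{MaGa05} for
$\rho_\pm=\rho_A\pm\rho_B$,
\beq
\partial_t\rho_+=D\nabla^2\rho_+\;,\qquad
\partial_t\rho_-=\Dr\nabla^2\rho_--2\kappa\rho_-\;,
\label{rd}
\eeq
with any $\Dr>D>0$ and $\kappa>0$, and with smooth, positive, periodic initial
densities $\rho_A$ and $\rho_B$. Here the optimal kernel can be found exactly.
We define
\beq
\ell^2=\frac{\Dr-D}{2\kappa}\;,\qquad Y=\rho_+-\ell^2\nabla^2\rho_+\;.
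\eeq
We have $\ell^2=3\lambda^2/[16(2-p)]$ for $\Dr=D/(1-p/2)$, and
$\ell^2=3\lambda^2/[8(1-2p)]$ for $\Dr=D/(1-2p)$. In terms of $Y$, cross
diffusion disappears from Eqs.~(\ref{rd}):
\beq
\partial_t\rho_i=\Dr\nabla^2\rho_i-2\kappa\rho_i+\kappa Y\quad(i=A,B)\;,\qquad
\partial_tY=D\nabla^2Y\;.
\label{hidden}
\eeq
By the maximum principle, the condition $Y\geq0$ is preserved in time and keeps
both densities positive.

With $m=\rho_-/\rho_+$, the entropy density of the bare densities is
$s=s_+-\Phi$, where
\beq
s_+=\rho_+\ln\frac{\rho^0}{\rho_+}\;,\qquad
\Phi=\frac{\rho_+}{2}\left[(1+m)\ln(1+m)+(1-m)\ln(1-m)\right]\geq0\;.
\eeq
The first part obeys $\partial_ts_+=D\nabla^2s_++D(\grad\rho_+)^2/\rho_+$. The
second is homogeneous of degree one in $(\rho_+,\rho_-)$, with
$\partial\Phi/\partial\rho_+=\frac12\ln(1-m^2)$ at fixed $\rho_-$. Equation
(\ref{hidden}) and the chain rule give
\beq
\partial_t\Phi=\Dr\nabla^2\Phi-\Dr\rho_+\frac{(\grad m)^2}{1-m^2}
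-2\kappa\Phi+\kappa Y\ln(1-m^2)\;.
\eeq
We thus have the exact balance
$\partial_ts=\nabla^2(Ds_+-\Dr\Phi)+\tilde\sigma_s$, with
\beq
\tilde\sigma_s=D\,\frac{(\grad\rho_+)^2}{\rho_+}
+\Dr\rho_+\frac{(\grad m)^2}{1-m^2}+2\kappa\,\Phi
+\kappa\,Y\ln\frac{1}{1-m^2}\;.
\label{exact}
\eeq
Its entropy current differs from the classical one by
$\kappa\ell^2\ln(1-m^2)\grad\rho_+$. If $Y\geq0$, the four terms of
Eq.~(\ref{exact}) are non-negative, for all compositions and all gradients of
composition. In this case, the negative local production found in
Ref.~\cite{MaGa05} is removed by the change of entropy current.

The condition $Y\geq0$ is sharp. Suppose that $Y<0$ on an open set. We take
$m=\sin(\beta\phi)$, where $\phi$ is smooth, supported in this set, and equal
to one on a disk, with $0\leq\phi\leq1$. As $\beta$ increases to $\pi/2$, the
first three terms of Eq.~(\ref{exact}) stay bounded, while the integral of the
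last one tends to $-\infty$. The total entropy then decreases.

Coarse-grained densities also solve Eqs.~(\ref{rd}). Consider the Green
function of $1-\ell^2\nabla^2$,
\beq
Q_\ell(\vec r)=\frac{1}{2\pi\ell^2}\,{\rm K}_0\!\left(\frac r\ell\right)\;,
\label{bessel}
\eeq
which is a probability density. If $G=Q_\ell*\mu$ with a probability measure
$\mu$, then $G*Y=\mu*\rho_+\geq0$ for every initial state, and
Eq.~(\ref{exact}) gives the second law for $\rb_A$ and $\rb_B$.

Conversely, suppose only that $G$ keeps $\rb_A$ and $\rb_B$ non-negative along
all the solutions, as is needed to define $S$. By continuity, this remains true
for $\rho_B(\vec r,0)=0$ and $\rho_A(\vec r,0)=\phi\geq0$. Equation
(\ref{hidden}) at $t=0$ then requires that $G*(1-\ell^2\nabla^2)\phi\geq0$. We
take for $\phi$ the periodic repetition of a non-negative test function and let
the period tend to infinity. This shows that the distribution
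$\mu=(1-\ell^2\nabla^2)G$ is non-negative, hence a measure. Testing it against
$\zeta(\vec r/r_0)$ with $r_0\to\infty$ shows that its mass is one, and a
Fourier transform gives $G=Q_\ell*\mu$.

We have therefore a complete classification. {\em The coarse-grained entropy is
defined along all the solutions of Eqs.~(\ref{rd}) if and only if
$G=Q_\ell*\mu$ for a probability measure $\mu$. Its production (\ref{exact}) is
then non-negative at every point and every time.} The finest such kernel is
$Q_\ell$ itself.

\subsection{Comparison with the entropy with gradients}

The entropy proposed in Ref.~\cite{MaGa05} is
\beq
S_{\rm grad}=\int_\Omega\left[s-\frac1{v^2}\left(\frac{\vec J_A^{\,2}}{\rho_A}
+\frac{\vec J_B^{\,2}}{\rho_B}\right)\right]d\vec r\;,\qquad
\vec J_{A,B}=-\frac12\left(D\grad\rho_+\pm\Dr\grad\rho_-\right)\;,
\eeq
without coarse graining. The terms neglected there can reverse the sign of its
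production. In suitable units of density, we take the initial state
\beq
\rho_A=1-\eta\,\Psi(qx,qy)\;,\qquad\rho_B=\delta\;,\qquad
\Psi(x,y)=\cos x+\cos y+\cos(x+y)\;,
\eeq
with $0<\eta<1/3$ and a small constant $\delta>0$. At $t=0$, we have
$\vec J_B=\kappa\ell^2\grad\rho_A$ and
$\partial_t\rho_B=\kappa(1-\ell^2\nabla^2)\rho_A+O(\delta)$, so that
\beq
\frac{dS_{\rm grad}}{dt}=\frac{\kappa^3\ell^4}{v^2\delta^2}
\int_\Omega(\grad\rho_A)^2\,(1-\ell^2\nabla^2)\rho_A\;d\vec r+O(1/\delta)\;.
\label{counter}
\eeq
Now $(\grad\Psi)^2=2+\cos x+\cos y$, up to harmonics absent from $\Psi$. The
spatial averages of $(\grad\Psi)^2$, $\Psi(\grad\Psi)^2$, and
$(\grad\Psi)^2\nabla^2\Psi$ are thus $2$, $1$, and $-1$. The integral in
Eq.~(\ref{counter}) is equal to
\beq
|\Omega|\,\eta^2q^2\left[2-\eta\,(1+q^2\ell^2)\right]\;,
\eeq
which is negative for $\eta=3/(q\ell)^2$ and $q\ell>3$. Hence {\em
$S_{\rm grad}$ decreases under Eqs.~(\ref{rd}) if $\delta$ is small enough}.
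The first derivatives of these densities are of order $1/q$ and can be made
arbitrarily small. The example lies outside the regime considered in
Ref.~\cite{MaGa05} and does not contradict its calculation. It shows that this
calculation cannot be completed into an exact inequality for all positive
densities.

%%***************************************************************
\section{Conclusions}
\label{sec:conclusions}

We have obtained a macroscopic second law for the reactive random Lorentz gas
directly from its kinetic equations. It holds for the ideal-mixture entropy at
a fixed spatial resolution, arbitrarily far from global equilibrium, and from
the initial time onward. The classical entropy production is accurate up to the
relative error $\epsilon$ of Eq.~(\ref{main}).

Chemically induced cross diffusion requires no change in the form of the
entropy. It is at most proportional to the reaction rate, and it acts only on
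the deviations from chemical equilibrium. On scales larger than the mean free
path, its contribution is therefore dominated by the entropy which the reaction
itself produces. This compensation is lost if the quadratic form in the
gradients is required to be non-negative on its own.

M\'aty\'as and Gaspard \cite{MaGa05} observed that the slowest reactive mode
changes its nature at $p_0n_r=n/2$. Our criterion gives this transition a
thermodynamic meaning. The resolution needed for the second law diverges as
$\lambda/(1-2p)$ when the transition is approached. Beyond it, the color
currents outlive the color densities and regenerate them, so that the entropy
fails to be monotonic at every resolution.

These results have limits. The constant $C_0$ has not been evaluated, and the
numbers $12$ and $18$ are not optimal, so that the finest resolution for the
kinetic equations is known only up to a numerical factor. We have taken the
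Boltzmann-Lorentz equations as given, and say nothing about the recollisions
which occur at a finite density of disks. Finally, the proofs use the linearity
of the kinetics, and their extension to bimolecular reactions remains open.

%%***************************************************************
\begin{thebibliography}{xx}

\bibitem{dGM}
S.~R.~de Groot and P.~Mazur, {\em Non-equilibrium Thermodynamics}
(North-Holland, Amsterdam, 1962).

\bibitem{DeMaNe06}
W.~De Roeck, C.~Maes, and K.~Neto\v{c}n\'y,
J.\ Stat.\ Phys.\ {\bf 123}, 571 (2006); arXiv:cond-mat/0508089.

\bibitem{DoGaGi02}
J.~R.~Dorfman, P.~Gaspard, and T.~Gilbert,
Phys.\ Rev.\ E {\bf 66}, 026110 (2002).

\bibitem{GaNiDo03}
P.~Gaspard, G.~Nicolis, and J.~R.~Dorfman, Physica A {\bf 323}, 294 (2003).

\bibitem{CrLl93}
M.~Criado-Sancho and J.~E.~Llebot, Phys.\ Rev.\ E {\bf 47}, 4104 (1993).

\bibitem{StEs19}
P.~Strasberg and M.~Esposito, Phys.\ Rev.\ E {\bf 99}, 012120 (2019);
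arXiv:1806.09101.

\bibitem{NoPo94}
B.~Nowakowski and J.~Popielawski, J.\ Chem.\ Phys.\ {\bf 100}, 7602 (1994).

\bibitem{GaKl98}
P.~Gaspard and R.~Klages, Chaos {\bf 8}, 409 (1998).

\bibitem{ClGa00}
I.~Claus and P.~Gaspard, J.\ Stat.\ Phys.\ {\bf 101}, 161 (2000).

\bibitem{MaGa05}
L.~M\'aty\'as and P.~Gaspard, Phys.\ Rev.\ E {\bf 71}, 036147 (2005);
arXiv:nlin/0411041.

\bibitem{GoKa14}
A.~N.~Gorban and I.~Karlin, Bull.\ Amer.\ Math.\ Soc.\ {\bf 51}, 187 (2014).

\bibitem{Sl12}
M.~Slemrod, Quart.\ Appl.\ Math.\ {\bf 70}, 613 (2012);
Comput.\ Math.\ Appl.\ {\bf 65}, 1497 (2013).

\bibitem{KoKa23}
F.~Kogelbauer and I.~Karlin, {\em Rigorous hydrodynamics from linear Boltzmann
equations and viscosity-capillarity balance}, arXiv:2311.14174.

\bibitem{Ko26}
F.~Kogelbauer, {\em Nonlinear hydrodynamic manifolds for a BGK equation with
density-dependent collision rate}, arXiv:2611.40664.

\bibitem{Ga26}
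L.~Gavassino, {\em The diffusion equation is compatible with special
relativity}, arXiv:2601.19464; {\em Lorentz-boosted diffusion: initial value
formulation and exact solutions}, arXiv:2602.21254.

\bibitem{Ju15}
A.~J\"ungel, Nonlinearity {\bf 28}, 1963 (2015).

\bibitem{BoBuSi83}
C.~Boldrighini, L.~A.~Bunimovich, and Ya.~G.~Sinai,
J.\ Stat.\ Phys.\ {\bf 32}, 477 (1983).

\bibitem{ToMo76}
M.~Tokuyama and H.~Mori, Prog.\ Theor.\ Phys.\ {\bf 55}, 411 (1976).

\bibitem{Kato}
T.~Kato, {\em Perturbation Theory for Linear Operators}
(Springer, Berlin, 1966), Chap.~IV, Sec.~3.

\bibitem{Triebel}
H.~Triebel, {\em Theory of Function Spaces} (Birkh\"auser, Basel, 1983).

\bibitem{Mu67}
I.~M\"uller, Arch.\ Rational Mech.\ Anal.\ {\bf 26}, 118 (1967).

\end{thebibliography}
\end{document}
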